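\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\VCat}{\V\text{-}\mathsf{Cat}}
\newcommand{\PROBMET}{\mathsf{ProbMet}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\modto}{{\longrightarrow\hspace*{-2.8ex}{\circ}\hspace*{1.2ex}}}
\newcommand{\link}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Short proofs for quantale-enriched categories]{Cauchy completeness and exponentiability of quantale-enriched categories: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Hofmann and Reis: the description of Cauchy complete quantale-enriched categories by sequences, and the characterisation of the quantales over which injective categories are exponentiable. Both apply to probabilistic metric spaces.
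\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Lawvere \cite{Law}, metric spaces have been studied as categories enriched in the quantale $[0,\infty]$. Enriching in the quantale $\Delta$ of distribution functions instead, one obtains a general form of the probabilistic metric spaces of \cite{SS}. The two main theorems of Hofmann and Reis \cite{HR} carry facts about metric spaces over to $\Delta$ and to many other quantales $\V$. The first, \cite[Theorem 3.19]{HR}, extends Lawvere's correspondence between adjoint modules and Cauchy sequences; Flagg \cite{Fla} had obtained such a correspondence for nets over value quantales. The second, \cite[Theorem 4.3]{HR}, determines the Heyting quantales for which all injective $\V$-categories are exponentiable, a property first noticed for metric spaces in \cite{Hof}. In this note we prove both theorems from the definitions, under their original hypotheses. The statements are those of \cite{HR}, and only the proofs are our contribution.

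For the first theorem, \cite{HR} compares convergence with representability inside the presheaf category. This takes the Yoneda embedding, the description of the closure of its image from \cite{HT10}, a rigidity lemma for adjoints, and lemmas on images and subsequences of Cauchy sequences. We replace all of these by one squeezing argument in $\V$, which exhibits a left adjoint module both as a lower and as an upper limit. The lower limit is the module of the sequence, and the upper limit detects convergence. The constructions leading from sequences to modules and back are Lawvere's, as in \cite{HR}, and the squeeze is the quantale form of a familiar metric estimate; see \cite{YZ} for the theorem over $[0,1]$.

For the second theorem, \cite{HR} uses both directions of the exponentiability criterion of Clementino and Hofmann \cite{CH}, which is proved for quantaloids in \cite{CHS} by means of distributors, collages and partial products. The extension of one implication to $(\mathbb{T},\V)$-categories in \cite{CHR} also passes through such a criterion. Our proof needs no criterion. In one direction we apply the three-point category of \cite{HR} directly to the standard function space. In the other we use that the same category is a pushout, as in the classical argument for Conduch\'e's condition. The idea of testing exponentiability on three maps comes from the proofs of the criterion \cite{CH,CHS}. The simplification lies in choosing the maps $x\mapsto\bigvee\{s\in S\mid s\le x\}$ for three subsets $S\subseteq\V$: one observation establishes all the required inequalities, and the last map is the very supremum occurring in the theorem. Finally, we treat $\Delta$ by factorising step functions, which avoids the case analysis of \cite{HR}.

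\section{Background on quantale-enriched categories}

\subsection{Quantales}

A \emph{quantale} $\V=(\V,\otimes,k)$ is a complete lattice with a commutative monoid structure in which $\otimes$ distributes over all suprema. Its residuation is determined by $u\otimes v\le w\iff v\le\hom(u,w)$. We call $\V$ \emph{Heyting} if $\wedge$ also distributes over all suprema. We write $u\ll k$, and say that $u$ is \emph{totally below} $k$, if every $S\subseteq\V$ with $k\le\bigvee S$ has an element $s\ge u$. If $k$ is the top element $\top$, then $u\otimes v\le u\wedge v$ for all $u,v\in\V$.

\subsection{$\V$-categories}\label{sub:cat}

The objects of $\VCat$ are the \emph{$\V$-categories} $X=(X,a)$, where $a:X\times X\to\V$ satisfies $k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. The morphisms $(X,a)\to(Y,b)$ are the \emph{$\V$-functors}, that is, the maps $f$ with $a(x,y)\le b(f(x),f(y))$; they are \emph{fully faithful} if equality always holds. Subsets carry the restricted structure, the product $X\times Y$ carries the structure $a(x,x')\wedge b(y,y')$, and $E$ is the one-point $\V$-category with structure $k$. We write $x\simeq x'$ if $k\le a(x,x')\wedge a(x',x)$. In that case $x$ and $x'$ are interchangeable in either argument of $a$. For maps, $\simeq$ is understood pointwise.

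We call $X$ \emph{injective} if each $\V$-functor $f:A\to X$ extends along each fully faithful $i:A\to B$, in the sense that $g\cdot i\simeq f$ for some $\V$-functor $g:B\to X$. The $\V$-category $\V=(\V,\hom)$ is injective: with $B=(B,b)$, the map $g(y)=\bigvee_{x\in A}f(x)\otimes b(i(x),y)$ satisfies $g(y)\otimes b(y,y')\le g(y')$ and $g\cdot i=f$.

\subsection{$\V$-modules}

A \emph{$\V$-module} $\varphi:(Y,b)\modto(X,a)$ is a map $\varphi:Y\times X\to\V$ such that $b(y,y')\otimes\varphi(y',x')\otimes a(x',x)\le\varphi(y,x)$. It is \emph{left adjoint} to $\psi:X\modto Y$, in symbols $\varphi\dashv\psi$, if
\[
\psi(x,y)\otimes\varphi(y,x')\le a(x,x')
\qquad\text{and}\qquad
b(y,y')\le\bigvee_{x\in X}\varphi(y,x)\otimes\psi(x,y').
\]
For $Y=E$ we speak of an \emph{adjunction on $X$}. This is a pair of maps $\varphi,\psi:X\to\V$ with
\begin{gather}
\varphi(x)\otimes a(x,y)\le\varphi(y),\qquad a(x,y)\otimes\psi(y)\le\psi(x),\tag{A1}\label{A1}\\
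\psi(x)\otimes\varphi(y)\le a(x,y),\tag{A2}\label{A2}\\
k\le\textstyle\bigvee_{x\in X}\varphi(x)\otimes\psi(x).\tag{A3}\label{A3}
\end{gather}
These conditions are symmetric under reversing $a$ and exchanging $\varphi$ with $\psi$. A point $x$ \emph{represents} the adjunction if $\varphi=a(x,-)$ and $\psi=a(-,x)$, and $X$ is \emph{Cauchy complete} if every adjunction on $X$ is represented by a point. Allowing arbitrary $Y$ gives the same notion: if $f(y)$ represents $\varphi(y,-)\dashv\psi(-,y)$ for each $y$, then the second inequality in the definition of $\varphi\dashv\psi$ makes $f:Y\to X$ a $\V$-functor.

\section{Distribution functions and probabilistic metric spaces}\label{sec:Delta}

Let $\Delta$ be the set of maps $f:[0,\infty]\to[0,1]$ with $f(t)=\sup_{r<t}f(r)$ for all $t$, ordered pointwise. Suprema and binary infima in $\Delta$ are pointwise, so $\Delta$ is Heyting. It is a quantale under
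\[
(f\otimes g)(t)=\sup_{r+s\le t}f(r)\,g(s).
\]
Following \cite{HR}, a \emph{probabilistic metric space} is a $\Delta$-category, and $\PROBMET=\Delta\text{-}\mathsf{Cat}$.

For $t<\infty$ and $\alpha\in[0,1]$, the \emph{step function} $f_{t,\alpha}$ is $0$ on $[0,t]$ and $\alpha$ on $(t,\infty]$. The unit $\eps=f_{0,1}$ is the top element of $\Delta$. The following facts are immediate from the definitions:
\begin{equation}\label{eq:steps}
\begin{gathered}
f_{r,\alpha}\otimes f_{s,\beta}=f_{r+s,\alpha\beta},\qquad\quad
\alpha\le f(t)\ \Longrightarrow\ f_{t,\alpha}\le f,\\
f=\textstyle\bigvee\{f_{t,\alpha}\mid t<\infty,\ 0<\alpha<f(t)\}.
\end{gathered}
\end{equation}

\section{Cauchy completeness via sequences}

\subsection{Sequences and rates}

In this section we assume $k=\top$, and $X=(X,a)$ is a $\V$-category. We use the notions of \cite[Sections 3.2 and 3.3]{HR}. A sequence $s=(x_n)_{n\in\N}$ in $X$ is \emph{Cauchy} if $k\le\bigvee_N\bigwedge_{n,m\ge N}a(x_n,x_m)$. It \emph{converges} to $x$ if $x$ lies in the closure \cite{HT10} of each subsequence, which means that
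\[
k\le\bigvee_{n\in M}a(x,x_n)\otimes a(x_n,x)\qquad\text{for every infinite }M\subseteq\N.
\]
With $s$ one associates the maps
\[
\varphi_s(y)=\bigvee_N\bigwedge_{n\ge N}a(x_n,y)
\qquad\text{and}\qquad
\psi_s(y)=\bigvee_N\bigwedge_{n\ge N}a(y,x_n).
\]

By a \emph{rate} we mean an increasing sequence $(u_n)_{n\in\N}$ in $\V$ with supremum $k$. For every infinite $M\subseteq\N$, monotonicity gives
\begin{equation}\label{eq:rate}
\bigvee_{n\in M}u_n\otimes u_n=\bigvee_{n,m\in\N}u_n\otimes u_m=k\otimes k=k.
\end{equation}
We say that $s$ \emph{approximates} an adjunction $\varphi\dashv\psi$ on $X$ if there is a rate $(u_n)$ such that $u_n\le\varphi(x_n)\wedge\psi(x_n)$ for all $n$.

\subsection{Squeezing an adjunction}

\begin{lemma}\label{lem:squeeze}
Let $s$ approximate $\varphi\dashv\psi$. Then $s$ is Cauchy, $\varphi=\varphi_s$ and $\psi=\psi_s$. Moreover, $s$ converges to $x$ if and only if $x$ represents $\varphi\dashv\psi$.
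\end{lemma}

\begin{proof}
For $n,m\ge N$ we have $u_N\otimes u_N\le\psi(x_n)\otimes\varphi(x_m)\le a(x_n,x_m)$, so $s$ is Cauchy by \eqref{eq:rate}. For $y\in X$, conditions \eqref{A2} and \eqref{A1} give
\[
u_N\otimes\varphi(y)\le\bigwedge_{n\ge N}a(x_n,y)
\qquad\text{and}\qquad
u_N\otimes\bigvee_{n\ge N}a(x_n,y)\le\varphi(y).
\]
Since $\bigvee_Nu_N=k$, it follows that
\begin{equation}\label{eq:squeeze}
\varphi(y)\le\bigvee_N\bigwedge_{n\ge N}a(x_n,y)\le\bigwedge_N\bigvee_{n\ge N}a(x_n,y)\le\varphi(y).
\end{equation}
Thus $\varphi=\varphi_s$, and symmetrically $\psi=\psi_s$.

If $x$ represents $\varphi\dashv\psi$, then $u_n\otimes u_n\le a(x,x_n)\otimes a(x_n,x)$, so $s$ converges to $x$ by \eqref{eq:rate}. Conversely, let $s$ converge to $x$. As $k=\top$, we get $k\le\bigvee_{n\ge N}a(x_n,x)$ for all $N$. Hence $\varphi(x)=k$ by \eqref{eq:squeeze}, and symmetrically $\psi(x)=k$. Now \eqref{A1} and \eqref{A2} say that $a(x,-)\le\varphi\le a(x,-)$ and $a(-,x)\le\psi\le a(-,x)$.
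\end{proof}

The last step of this proof is a standard observation; see \cite[Proposition 2.6]{HT25}.

\begin{theorem}[{\cite[Theorem 3.19]{HR}}]\label{thm:Cauchy}
Suppose that $k=\top$ is the supremum of an increasing sequence of elements $u_n\ll k$, and let $X$ be a $\V$-category. Then each adjunction on $X$ equals $\varphi_s\dashv\psi_s$ for a Cauchy sequence $s$, and $X$ is Cauchy complete precisely when all its Cauchy sequences converge.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:squeeze}, it suffices to show that every adjunction is approximated by a sequence, and that every Cauchy sequence approximates an adjunction.

Given $\varphi\dashv\psi$, condition \eqref{A3} and $u_n\ll k$ provide points $x_n$ with $u_n\le\varphi(x_n)\otimes\psi(x_n)\le\varphi(x_n)\wedge\psi(x_n)$, as required.

Given a Cauchy sequence $s$, the elements $e_N=\bigwedge_{n,m\ge N}a(x_n,x_m)$ form a rate, and $e_N\le\varphi_s(x_N)\wedge\psi_s(x_N)$. It remains to see that $\varphi_s\dashv\psi_s$. Condition \eqref{A3} follows from \eqref{eq:rate} applied to $(e_N)$. After distributing $\otimes$ over the suprema, \eqref{A1} and \eqref{A2} follow from the transitivity of $a$; for \eqref{A2}, take $p=\max(N,N')$ in
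\[
\Bigl(\bigwedge_{n\ge N}a(x,x_n)\Bigr)\otimes\Bigl(\bigwedge_{n\ge N'}a(x_n,y)\Bigr)\le a(x,x_p)\otimes a(x_p,y)\le a(x,y).\qedhere
\]
\end{proof}

\subsection{Example: the quantale $\Delta$}

The step functions $u_n=f_{1/n,\,1-1/n}$, $n\ge1$, increase to $\eps=\top$. If $\bigvee S=\eps$, then some $f\in S$ has $f(1/n)>1-1/n$, and hence $u_n\le f$. Thus $u_n\ll\eps$, and Theorem \ref{thm:Cauchy} applies to all probabilistic metric spaces.

\section{Exponentiability of injective $\V$-categories}

\subsection{Products and triangles}

We no longer assume $k=\top$. A $\V$-category $X$ is \emph{exponentiable} if $X\times-:\VCat\to\VCat$ has a right adjoint. For $\V$-categories $(X,a)$ and $(Z,c)$, maps $h,l:X\to Z$ and $t\in\V$, we write
\[
h\link{t}l\qquad\text{if}\qquad a(x,y)\wedge t\le c(h(x),l(y))\quad\text{for all }x,y\in X.
\]
This always holds for $t=\bot$. By the description of products, for any $\V$-category $(Y,b)$,
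\begin{equation}\label{eq:product}
g:X\times Y\to Z\text{ is a $\V$-functor}\iff g(-,y)\link{b(y,y')}g(-,y')\text{ for all }y,y'\in Y.
\end{equation}

For $u,v\in\V$, the \emph{triangle} $T(u,v)$ is the $\V$-category $(\{0,1,2\},b)$ with
\[
b(i,i)=k,\qquad b(0,1)=u,\qquad b(1,2)=v,\qquad b(0,2)=u\otimes v,
\]
and $b(i,j)=\bot$ for $i>j$. A map $f:T(u,v)\to Z$ is a $\V$-functor if and only if $u\le c(f(0),f(1))$ and $v\le c(f(1),f(2))$. Hence $T(u,v)$ is the pushout of its subcategories $\{0,1\}$ and $\{1,2\}$ over $\{1\}$.

\subsection{When injectives are exponentiable}

\begin{theorem}[{\cite[Theorem 4.3]{HR}}]\label{thm:exp}
For a Heyting quantale $\V$, these conditions are equivalent.
\begin{enumerate}
\item[(i)] $w\wedge(u\otimes v)=\bigvee\{u'\otimes v'\mid u'\le u,\ v'\le v,\ u'\otimes v'\le w\}$ for all $u,v,w\in\V$.
\item[(ii)] All injective $\V$-categories are exponentiable.
\item[(iii)] $(\V,\hom)$ is exponentiable.
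\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(X,a)$ be injective and $(Z,c)$ arbitrary. Let $Z^X$ be the set of maps $h:X\to Z$ with $h\link{k}h$, and let $d(h,l)$ be the largest $t$ with $h\link{t}l$, which exists because $\V$ is Heyting. Then $k\le d(h,h)$, and by \eqref{eq:product} the pair $(Z^X,d)$ has the universal property of the exponential as soon as $d$ is transitive.

So let $h\link{u}l\link{v}m$ and $x,z\in X$; we must show $a(x,z)\wedge(u\otimes v)\le c(h(x),m(z))$. By (i), it suffices to prove $u'\otimes v'\le c(h(x),m(z))$ whenever $u'\le u$, $v'\le v$ and $u'\otimes v'\le a(x,z)$. The last inequality makes $0\mapsto x$, $2\mapsto z$ a $\V$-functor on $\{0,2\}\subseteq T(u',v')$. Extending it to $T(u',v')$ gives a point $y$ with $u'\le a(x,y)$ and $v'\le a(y,z)$. Therefore
\[
u'\otimes v'\le c(h(x),l(y))\otimes c(l(y),m(z))\le c(h(x),m(z)).
\]

(ii)$\Rightarrow$(iii). We saw in Subsection \ref{sub:cat} that $\V$ is injective.

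(iii)$\Rightarrow$(i). Fix $u,v\in\V$. For $i=0,1,2$ define $\sigma_i:\V\to\V$ by $\sigma_i(x)=\bigvee\{s\in S_i\mid s\le x\}$, where
\[
S_0=\{s\mid s\le k\},\qquad S_1=\{u'\mid u'\le u\},\qquad S_2=\{u'\otimes v'\mid u'\le u,\ v'\le v\}.
\]
If $S_i\otimes r\subseteq S_j$ for all $r\le t$, then $\sigma_i\link{t}\sigma_j$. Indeed, for $r=\hom(x,y)\wedge t$, the map $-\otimes r$ sends elements of $S_i$ below $x$ to elements of $S_j$ below $y$, so $\sigma_i(x)\otimes r\le\sigma_j(y)$. In particular,
\[
\sigma_i\link{k}\sigma_i\quad(i=0,1,2)\qquad\text{and}\qquad\sigma_0\link{u}\sigma_1\link{v}\sigma_2.
\]
By \eqref{eq:product}, the map $(x,i)\mapsto\sigma_i(x)$ is a $\V$-functor on $\V\times\{0,1\}$ and on $\V\times\{1,2\}$. The left adjoint $\V\times-$ preserves pushouts, so this map is a $\V$-functor on $\V\times T(u,v)$. Hence $\sigma_0\link{u\otimes v}\sigma_2$. Taking $x=k$ and $y=w$, and using $\sigma_0(k)=k$ and $\hom(k,-)=1_\V$, we obtain
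\[
w\wedge(u\otimes v)\le\sigma_2(w).
\]
Here $\sigma_2(w)$ is the supremum in (i), and the opposite inequality is trivial.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.4]{HR}}]\label{cor:ccc}
If $\V$ is Heyting and satisfies \textup{(i)}, then the injective $\V$-categories form a Cartesian closed full subcategory of $\VCat$.
\end{corollary}

\begin{proof}
The argument is the usual one. Products of injectives are injective, since one can extend componentwise. Let $X$ and $Z$ be injective, $i:A\to B$ fully faithful and $f:A\to Z^X$ a $\V$-functor. As $1_X\times i$ is fully faithful, the transpose $X\times A\to Z$ of $f$ extends to a $\V$-functor $X\times B\to Z$. Its transpose $B\to Z^X$ extends $f$, because pointwise equivalent maps $h,l\in Z^X$ satisfy $h\link{k}l\link{k}h$. So $Z^X$ is injective.
\end{proof}

\subsection{Example: the quantale $\Delta$}

We check (i) in $\Delta$. By \eqref{eq:steps}, $w\wedge(u\otimes v)$ is the supremum of the step functions $f_{t,\alpha}$ with $t<\infty$ and $0<\alpha<\min\{w(t),(u\otimes v)(t)\}$. For such a step function, choose $r\le t$ with $\alpha<u(r)\,v(t-r)$, and put
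\[
u'=f_{r,\,u(r)}\qquad\text{and}\qquad v'=f_{t-r,\,\alpha/u(r)}.
\]
Then $u'\le u$, $v'\le v$ and $u'\otimes v'=f_{t,\alpha}\le w$, again by \eqref{eq:steps}. This proves (i). Since $\Delta$ is Heyting, Theorem \ref{thm:exp} and Corollary \ref{cor:ccc} yield the following.

\begin{theorem}[{\cite[Theorem 4.5]{HR}}]
The injective objects of $\PROBMET$, among them $\Delta$, are exponentiable in $\PROBMET$ and form a Cartesian closed full subcategory.
\end{theorem}

\end{document}
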